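\documentclass[preprint,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Jeff}{J_{\rm eff}}
\newcommand{\Jint}{J_{\rm int}}
\newcommand{\Dint}{\Delta^{\rm int}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Sign reversal of the standard hopping rate in a ring-shaped optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hopping rates of the generalized Bose-Hubbard model of a condensate in a deep ring-shaped
lattice are analyzed at all filling factors of the tunneling regime, from the ideal gas to the
Thomas-Fermi limit. Starting from the two-dimensional Gross-Pitaevskii equation, we express the
interaction-driven hopping rate through the response of the ground-state density at the barriers
to a change of filling. We prove that this rate is positive, and determine its ratio to the effective
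hopping rate up to constant factors at every filling. The standard hopping rate is shown to be
negative above a critical filling, as had only been observed numerically. Unless the tunneling
path leaves the well along its stiffest axis, the sign changes exactly once, at a filling $n$ given
asymptotically by $nU_0\ln(V_b/\hbar\Omega_1)=\hbar\Omega_1$. Here $U_0$ is the on-site interaction,
$V_b$ the barrier height and $\Omega_1$ the lowest frequency of a well. Around this filling the
hopping rates follow universal curves, and the standard one vanishes when the interaction
has enhanced tunneling by a factor $e$.
\end{abstract}
\maketitle

\section{Introduction}

When many atoms share each site of an optical lattice, their repulsion deforms the on-site wave
functions and changes the rate at which they tunnel. Density-induced tunneling has been
calculated \cite{luh} and measured \cite{jur} at low filling, and it is a basic ingredient of the
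nonstandard Hubbard models \cite{dutta}. For large occupations, the parameters of the lattice model
are usually extracted from stationary solutions of the Gross-Pitaevskii (GP) equation
\cite{smerzi,anan}. Cataldo and Jezek \cite{cat} did this for a ring-shaped lattice. In their
Bose-Hubbard (BH) model the energies and currents of the Bloch states are governed by an effective
hopping rate $\Jeff=J+\Jint$, the sum of the standard rate $J$ and an interaction-driven rate $\Jint$.
They found numerically that $J$ turns negative between 125 and 250 atoms per site, and that at much
higher fillings $\Jeff$ is what remains of a partial cancellation between the two terms. Negative
values of $J$ had been obtained for a double well by Ananikian and Bergeman \cite{anan}, and they
reappear in the later multimode models \cite{jez}. The splitting that defines $\Jeff$, on the other hand,
keeps its sign under repulsion \cite{brand}.

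These calculations concern particular traps. They leave open whether the reversal always takes place,
at which filling, and whether $J$ stays negative afterwards. Semiclassical estimates of the Josephson
coupling \cite{zap} suggest that a higher chemical potential enhances tunneling, but they do not come
with error bounds. The rigorous tight-binding reductions \cite{bam,aft,pel,fuk} take the hopping from
the linear problem. For a nonlinearity of finite strength, Olgiati and Rougerie \cite{olg} bounded
the splitting of the Hartree operator of two distant wells between $T^{1+\varepsilon}$ and
$T^{1-\varepsilon}$, where $T$ is the Agmon tunneling factor. Such bounds cannot decide the sign of $J$,
which depends on the logarithmic derivative of the splitting with respect to the filling.

In the present work we estimate that derivative in the deep-lattice limit, uniformly in the filling,
and thereby answer the three questions. We use the ground-state diffusion of Jona-Lasinio,
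Martinelli and Scoppola \cite{jona}, the decay estimates and boundary-flux representations of linear
tunneling theory \cite{hs,simon,dim}, and the energy splitting of Lassoued and Mironescu \cite{las}.
The time that appears in the result is a counterpart of the B\"uttiker-Landauer traversal time
\cite{but}.

Section \ref{s2} specifies the lattice and states the results. Section \ref{s3} deals with the ground
Bloch state and its response to the filling. In Sec.~\ref{s4} the hopping rates are related to this
response, and in Sec.~\ref{s5} the results are deduced and discussed. Section \ref{s6} contains our
conclusions. Three longer arguments are placed in the appendices.

\section{Ring-shaped lattice and condensate parameters}\label{s2}

\subsection{The trap}

Consider a two-dimensional condensate of $N$ atoms of mass $M$, with coupling constant $g>0$, in a ring
with an even number $N_c$ of sites. The filling factor is $n=N/N_c$, and $N_c=2$ is a double well.
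Two consecutive radial barriers bound a wedge $\cC$, with boundary $\Gamma$. We fix a unit of length and
deepen the whole trap by writing $V_{\rm trap}=(\hbar^2/2Mh^2)V$, with $V$ fixed and $h\to0$. In the
energy unit $\hbar^2/2Mh^2$, the GP equation becomes
\begin{equation}
(H+\lambda\psi^2)\psi=\mu\psi,\qquad H=-h^2\nabla^2+V,\qquad \lambda=2Mgnh^2/\hbar^2 .
\label{gp}
\end{equation}
Integrals, norms and the bilinear product $(u,v)=\int uv$ refer to $\cC$, and $\|\psi\|=1$.
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when both inequalities hold. The positive
constants $C$ and $c$ never depend on $h$ or $n$.

We place the origin at the bottom of the well, inside $\cC$, and assume the following.

(i) $V\ge0$ is smooth, has bounded second derivatives, and is symmetric under reflection in the lines
that bound $\cC$. In particular $\sqrt V$ is Lipschitz continuous.

(ii) In $\cC$ we have $V\asymp|x|^2$ and $V=\omega_1^2x_1^2+\omega_2^2x_2^2+O(|x|^3)$, with
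$\omega_1\le\omega_2$. The oscillator quanta are $\hbar\Omega_j=2h\omega_j$.

(iii) There are levels $0<\mu_1<\mu_2<V_b\equiv\min_\Gamma V$ such that the origin is the only critical
point in $\cC\cap\{V\le\mu_2\}$.

The toroidal trap with Gaussian barriers of Ref.~\cite{cat}, measured from its minimum, is of this type
when each site consists of a single nondegenerate well. By the tunneling regime we mean all fillings
with $\mu\le\mu_1$. We put
\[
\ell=\ln(1/h)=\ln(V_b/\hbar\Omega_1)+O(1).
\]

The sharpest results involve the direction of tunneling. Let $d$ be the distance in the closed wedge
for the Agmon metric $V\,dx^2$, and let $d_*=d(0,\Gamma)$. The shortest paths from the well to the
barriers fill the set ${\cal P}=\{x: d(0,x)+d(x,\Gamma)=d_*\}$. We shall refer to the condition

(S) either $\omega_1=\omega_2$, or near the origin ${\cal P}$ lies in the cone $|x_2|\le|x_1|/2$.

Near the well, shortest paths are gradient lines of $d(0,\cdot)$, which is smooth there and has
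Hessian ${\rm diag}(\omega_1,\omega_2)$ at the origin \cite{hs}. For $\omega_1<\omega_2$, all but two of these
lines arrive along the soft axis. Hence (S) fails only when one of the two exceptional lines is a
shortest path.

\subsection{Hopping rates}

The Bloch states with winding numbers $0$ and $N_c/2$ are real, and the latter has its nodes on the
barriers. In $\cC$ they are the unique positive normalized minimizers $\psi$ and $\chi$ of
\[
{\cal E}[u]=\int\Big(h^2|\nabla u|^2+Vu^2+\frac\lambda2u^4\Big),
\]
with free and with vanishing boundary values, respectively. Even reflection of $\psi$ and odd reflection
of $\chi$ give smooth solutions in the plane. We denote their chemical potentials by $\mu$ and
$\mu+\delta\mu$, and define
\[
\Delta={\cal E}[\chi]-{\cal E}[\psi]>0,\qquad \Dint=\frac\lambda2\int(\chi^4-\psi^4),
\]
so that $\delta\mu=\Delta+\Dint$. The hopping rates computed in Ref.~\cite{cat}, from Eqs.~(28) and (29)
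of that paper, are
\begin{equation}
\Jeff=\frac{\Delta}{2\nu},\qquad \Jint=\frac{N-1}{N_c}J'=\frac{\Dint}{2\nu},\qquad J=\Jeff-\Jint,
\label{rates}
\end{equation}
where $\nu$ is the number of neighbors of a site. We adopt these definitions. They agree with the overlap
integrals of the Wannier-like functions exactly for $N_c=2$, and within the nearest-neighbor truncation
of Ref.~\cite{cat} otherwise. The Hellmann-Feynman theorem gives
\begin{equation}
\Jint=n\,\frac{d\Jeff}{dn},\qquad J=-n^2\frac{d}{dn}\Big(\frac{\Jeff}{n}\Big).
\label{hf}
\end{equation}

A subscript $0$ will indicate the noninteracting system. Thus $\mu_0\asymp h$, and $J_0$ is the common
value of $J$ and $\Jeff$ at $\lambda=0$. Finally, we introduce
\begin{equation}
\epsilon=n\frac{d\mu}{dn},\qquad nU_0=\lambda\int\psi_0^4,\qquad y=\frac{nU_0}{\hbar\Omega_1}\,\ell .
\end{equation}

{\it Theorem.} Assume (i)--(iii), fix $\Lambda,Y>0$, and let $h$ be small enough.

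(a) At every filling of the tunneling regime,
\begin{equation}
\frac{\Jint}{\Jeff}\asymp\frac{\mu-\mu_0}{h}\,\ln\Big(2+\frac1\mu\Big).
\label{thA}
\end{equation}

(b) For $\mu\le\Lambda h$,
\begin{equation}
\frac{\epsilon}{\hbar\Omega_2}(\ell-C)\le\frac{\Jint}{\Jeff}\le\frac{\epsilon}{\hbar\Omega_1}(\ell+C).
\label{thB}
\end{equation}
If (S) holds, $\Omega_2$ may be replaced by $\Omega_1$ in the lower bound.

(c) In the tunneling regime, $J>0$ for $y\le1-C/\ell$ and $J<0$ for $y\ge\Omega_2/\Omega_1+C/\ell$.

(d) If (S) holds, $J$ has exactly one zero in the tunneling regime. It is simple and lies at
$y=1+O(1/\ell)$. Moreover, for $y\le Y$,
\begin{equation}
\Jeff=J_0\,e^{y}\,[1+O(1/\ell)],\qquad J=J_0\,e^{y}\,[1-y+O(1/\ell)].
\label{thD}
\end{equation}

\section{The ground Bloch state and its response to the filling}\label{s3}

\subsection{Estimates valid at every filling}

Evaluating Eq.~(\ref{gp}) at a maximum of $\psi$ shows that $\lambda\psi^2\le\mu$, and that the maximum lies in
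$\{V\le\mu\}$. Write $\psi=(\max\psi)\,e^{-D/h}$ and $b=\nabla D$. Then
\begin{equation}
|b|^2\lesssim V+\mu,\qquad D+\mu\asymp V+\mu,\qquad D\gtrsim V\ \ \text{where }V\ge\mu_2 .
\label{basic}
\end{equation}
To see this, rescale the disk of radius $h/\sqrt{V(x)+\mu}$ about $x$ to unit size. The potential in
Eq.~(\ref{gp}) becomes bounded, so the Harnack inequality and the interior gradient estimate \cite{gt} give
the bound on $b$. Integration from the maximum of $\psi$ yields $D\lesssim V+\mu$. Conversely, if
$V(x)\ge(\mu_2/\mu_1)\mu$, then $V-\mu\gtrsim V(x)$ in a disk of radius $c\sqrt{V(x)}$. Comparison with the
Bessel function $I_0$ in that disk gives $D(x)\ge cV(x)-Ch$, which completes (\ref{basic}). From the
normalization we also get $\max\psi^2\lesssim h^{-2}$ and $\lambda\lesssim1$.

We shall use the operators
\[
L_-=H-\mu+\lambda\psi^2\ge0,\qquad L_+=L_-+2\lambda\psi^2>0,
\]
with Neumann conditions on $\Gamma$, and their bilinear forms $l_\mp$. Since $L_-\ge V-\mu+\lambda\psi^2$,
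\begin{equation}
L_+\ge t\,(V-\mu+\lambda\psi^2)+2\lambda\psi^2\qquad(0\le t\le1).
\label{Lt}
\end{equation}
Furthermore $L_-(\psi f)=-\psi\,\cG f$, where
\[
\cG=h^2\nabla^2-2h\,b\cdot\nabla
\]
generates the ground-state diffusion. The GP equation reads $|b|^2-h\nabla\cdot b=V-\mu+\lambda\psi^2$.
For any function $\theta$ it implies
\begin{equation}
-\cG\,\theta(D)=h\,\theta'(D)\,(|b|^2+V-\mu+\lambda\psi^2)-h^2\theta''(D)\,|b|^2 .
\label{GD}
\end{equation}
Functions of $D$ satisfy the Neumann condition on $\Gamma$. Whenever we compare two functions below, we
use the weak maximum principle. It applies because the operator concerned has a positive lower bound and
the functions, multiplied by $\psi$, have finite energy.

The central quantity is the response of the unnormalized order parameter to the chemical potential,
$\xi=\partial_\mu\ln(\sqrt\lambda\,\psi)$. It exists by the implicit function theorem, since $L_+>0$.
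Differentiation of Eq.~(\ref{gp}) gives
\begin{equation}
L_+(\psi\xi)=\psi,\qquad\text{that is,}\qquad(-\cG+2\lambda\psi^2)\,\xi=1 .
\label{xi}
\end{equation}
Let $\av\xi=\int\psi^2\xi$ and $w=\xi-\av\xi$. Then $\partial_\mu\psi=\psi w$ and
\begin{equation}
\av\xi=\frac1{2\epsilon},\qquad
\av\xi=(\psi,L_+^{-1}\psi)\ge\frac1{2\lambda\int\psi^4}\ge\frac1{2\mu}.
\label{mean}
\end{equation}

At every filling,
\begin{equation}
\xi\ge\frac ch\,\ln(1+D/\mu).
\label{xilow}
\end{equation}
Indeed, by Eqs.~(\ref{basic}) and (\ref{GD}) and $\mu\gtrsim h$, applying $-\cG$ to $h^{-1}\ln(1+D/\mu)$ gives
a bounded function. Multiplying $h^{-1}\ln(1+D/\mu)$ by $2\lambda\psi^2$ gives at most $2e^{-2D/h}D/h\le1$.
For small $c$, the right-hand side of (\ref{xilow}) is therefore a subsolution of Eq.~(\ref{xi}).

\subsection{High fillings}

Let $\kappa=(h^2\mu)^{1/3}$ be the energy scale of the edge of a Thomas-Fermi cloud. In Appendix \ref{appA} we
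show that there is a constant $\Lambda_0$ such that, for $\Lambda_0h\le\mu\le\mu_1$,
\begin{equation}
L_+\gtrsim\kappa,\qquad\av\xi\asymp\frac1\mu,\qquad\xi\lesssim\frac1h\ln(2+D/\mu).
\label{TF}
\end{equation}
We may assume $\Lambda_0h\ge2\mu_0$ and $\Lambda\ge\Lambda_0$, so this range and the following one cover the tunneling
regime.

\subsection{Low fillings}

Let $\mu\le\Lambda h$. We call $B=\{|x|\le R\sqrt h\}$ the core, with a constant $R$ so large that $V\ge2\mu$ outside
it. By Eq.~(\ref{basic}), $\psi^2\asymp\max\psi^2\asymp1/h$ on $B$, and hence $\lambda\lesssim h^2$.

The operator $L_-$ has a gap,
\begin{equation}
L_-\gtrsim h\quad\text{on the orthogonal complement of }\psi .
\label{gap}
\end{equation}
In fact, for $u=\psi f$ we have $l_-(u,u)=h^2\int\psi^2|\nabla f|^2$. If $\bar f$ is the mean of $f$ over $B$, the
Poincar\'e inequality bounds $h\|u-\bar f\psi\|^2_{L^2(B)}$ by $Cl_-(u,u)$. The inequality $L_-\ge V-\mu$ extends
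this bound to all of $\cC$.

Taking $t=c\lambda/h^2$ in Eq.~(\ref{Lt}) gives $L_+\gtrsim\lambda/h$. Together with Eq.~(\ref{mean}), this yields
\begin{equation}
\av\xi\asymp h/\lambda,\qquad\epsilon\asymp\mu-\mu_0\asymp\lambda/h .
\label{low1}
\end{equation}
The right-hand side of
\begin{equation}
L_+(\psi w)=\psi-2\lambda\av\xi\psi^3
\label{weq}
\end{equation}
is thus bounded in norm. Since $(\psi,\psi w)=0$, the gap and then interior estimates at the scale $\sqrt h$ give
\begin{equation}
\|\psi w\|\lesssim1/h,\qquad|w|\lesssim1/h\ \text{ on }B .
\label{low2}
\end{equation}
The product of Eq.~(\ref{xi}) with $\psi$ is $2\lambda\int\psi^4\xi=1$. Hence
$d\mu/d\lambda=\int\psi^4+O(\lambda/h^3)$. Also $\|\psi-\psi_0\|\lesssim\lambda/h^2$, because $\partial_\mu\psi=\psi w$.
It follows that
\begin{equation}
\epsilon=nU_0\,[1+O(\lambda/h^2)],\qquad\mu-\mu_0=nU_0\,[1+O(\lambda/h^2)].
\label{low3}
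\end{equation}

Outside the core, put $s=D+h$. We prove in Appendix \ref{appB} that
\begin{equation}
\frac{\ln(s/h)}{4h\omega_2}-\frac Ch\ln(2+s)\le w\le\frac{\ln(s/h)}{4h\omega_1}+\frac Ch\ln(2+s),
\label{wb}
\end{equation}
and that $\lambda\psi^2\xi\lesssim1$ everywhere.

\section{Hopping rates of the Bose-Hubbard model}\label{s4}

We now relate $\Dint$ to the values of $w$ on the barriers. Let $\phi=\psi-\chi$. The normalizations give
$(\psi,\phi)=\|\phi\|^2/2$, and the GP equation for $\psi$ gives
\begin{equation}
\Delta=l_-(\phi,\phi)+\frac\lambda2\int(\chi^2-\psi^2)^2\ge\frac14\,l_+(\phi,\phi).
\label{split}
\end{equation}
The inequality uses $|\chi^2-\psi^2|\ge\psi|\phi|$. As a trial function for $\chi$, take $\psi$ times a function of $V$
that falls from $1$ to $0$ between $\mu_2$ and $V_b$, and normalize it. Equation (\ref{basic}) then shows that
$\Delta\le e^{-c/h}$.

Since $\|\phi\|^2\le2$, the part of $\phi$ orthogonal to $\psi$ carries at least half of $\|\phi\|^2$.
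Equations (\ref{gap}) and (\ref{TF}) therefore imply
\begin{equation}
\|\phi\|^2\lesssim\Delta/h\quad(\mu\le\Lambda h),\qquad\|\phi\|^2\lesssim\Delta/\kappa\quad(\mu\ge\Lambda_0h).
\label{phi}
\end{equation}
In both cases $\|\phi\|_{H^1}\le h^{-C}\sqrt\Delta$, and $\|\psi w\|$ and $\lambda\av\xi$ are at most $h^{-C}$.
By the Sobolev inequality, all terms of third or fourth order in $\phi$ that occur below are then
$O(e^{-c/h}\Delta)$. We denote them by dots. The quantities $\Dint$, $\delta\mu$ and $(\psi w,\phi)$ are $O(e^{-c/h})$.

We also need a lower bound on $\Delta$. Let ${\cal O}\subset\cC$ be a fixed bounded connected Lipschitz domain that
carries at least half of the mass of $\chi$ and has a segment of $\Gamma$ in its boundary. The function $\chi/\psi$
vanishes on that segment, so the Friedrichs inequality gives
\begin{equation}
\Delta\ge h^2\int_{\cal O}\psi^2|\nabla(\chi/\psi)|^2\gtrsim h^2\exp\Big(-\frac2h\max_{\cal O}D\Big).
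\label{Dlow}
\end{equation}
In particular $\Delta\ge e^{-C/h}$.

Let $\sigma\ge0$ be $h^2$ times the inward normal derivative of $\chi$ on $\Gamma$. Subtracting the weak forms of the
two GP equations, we obtain for every $u$ of finite energy
\begin{equation}
l_+(u,\phi)=\int_\Gamma u\sigma-\delta\mu\,(u,\chi)+\lambda\,(u,3\psi\phi^2-\phi^3).
\label{weak}
\end{equation}
First take $u=\phi$, which equals $\psi$ on $\Gamma$. We have $(\phi,\chi)=-\|\phi\|^2/2$, while
$\Delta=l_+(\phi,\phi)+\cdots$ by Eq.~(\ref{split}). Thus
\begin{equation}
F\equiv\int_\Gamma\psi\sigma=\Delta\,[1+O(e^{-c/h})].
\label{flux}
\end{equation}
Let an overbar denote the average over $\Gamma$ with the positive weight $\psi\sigma/F$.

Next take $u=\psi w$. Using Eq.~(\ref{weq}) and $(\psi w,\chi)=-(\psi w,\phi)$, we find
\[
\tfrac12\|\phi\|^2-2\lambda\av\xi(\psi^3,\phi)=F\bar w+\delta\mu\,(\psi w,\phi)+3\lambda\int\psi^2w\phi^2+\cdots .
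\]
On the other hand,
\[
\Dint=-2\lambda(\psi^3,\phi)+3\lambda\int\psi^2\phi^2+\cdots .
\]
We eliminate $(\psi^3,\phi)$, insert $\delta\mu=\Delta+\Dint$, and recall that $\av\xi=1/2\epsilon\gtrsim1$. The result is
\begin{equation}
\frac{\Jint}{\Jeff}=2\epsilon\,[1+O(e^{-c/h})]\left[\frac F\Delta\,\bar w
+\frac1\Delta\int\Big(3\lambda\psi^2\xi-\frac12\Big)\phi^2+O(e^{-c/h})\right].
\label{master}
\end{equation}
It holds at every filling of the tunneling regime. According to Eq.~(\ref{xi}), $\xi(x)$ is the mean lifetime of
the ground-state diffusion started at $x$ and absorbed at the rate $2\lambda\psi^2$. The leading term $\bar w$ can thus
be read as the time needed to slide from a barrier into the cloud.

The remote parts of $\Gamma$ do not contribute to the averages. Elliptic estimates give
$\sigma\le h^{-C}(1+|x|)^C$, while $\psi\le h^{-C}e^{-c|x|^2/h}$ on $\Gamma$ and $F\ge e^{-C/h}$. The weight outside a large
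fixed disk is therefore exponentially small, even after multiplication by $D$. Since $D\gtrsim1$ on $\Gamma$,
\begin{equation}
\overline{\ln s}=O(1),\qquad\overline{\ln(2+s)}=O(1),\qquad\overline{\ln(2+D/\mu)}\asymp\ln(2+1/\mu).
\label{avs}
\end{equation}

\section{Asymptotic results}\label{s5}

\subsection{Proof of the theorem}

Consider first $\mu\le\Lambda h$. Since $\lambda\psi^2\xi\lesssim1$, Eq.~(\ref{phi}) shows that the second term in the last
bracket of Eq.~(\ref{master}) is $O(1/h)$. Equations (\ref{wb}) and (\ref{avs}) give
\[
\frac{\ell-C}{4h\omega_2}\le\bar w\le\frac{\ell+C}{4h\omega_1},
\]
which proves (\ref{thB}). Under (S) we show in Appendix \ref{appB} that
\begin{equation}
\bar w\ge\frac{\ell-C}{4h\omega_1},
\label{soft}
\end{equation}
and this completes (b). Equations (\ref{thB}) and (\ref{low1}) also prove (a) in this range, where
$\ln(2+1/\mu)\asymp\ell$.

Now let $\mu\ge\Lambda_0h$, and abbreviate ${\cal T}=h^{-1}\ln(2+1/\mu)$. By Eqs.~(\ref{xilow}), (\ref{TF}) and (\ref{avs}),
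$\bar\xi\asymp{\cal T}$. Both $\av\xi$ and $\|\phi\|^2/\Delta$ are $O(1/\kappa)$. They are negligible against ${\cal T}$, because
\[
\kappa{\cal T}=(\mu/h)^{1/3}\ln(2+1/\mu)\to\infty
\]
uniformly in $\mu$, as one sees by treating $\mu\le\sqrt h$ and $\mu\ge\sqrt h$ separately. The remaining term
$3\lambda\int\psi^2\xi\phi^2$ is positive and $O({\cal T}\Delta)$. Indeed, in a fixed large disk $\xi\lesssim{\cal T}$ and
$\lambda\int\psi^2\phi^2\le2\Delta$, while outside it $\lambda\psi^2\xi\lesssim1$. Since $\epsilon\asymp\mu\asymp\mu-\mu_0$,
Eq.~(\ref{master}) gives (a).

The sign of $J$ is that of $1-\Jint/\Jeff$. By (a), the ratio $\Jint/\Jeff$ is at least $cy$ for $\mu\le\Lambda h$, and at
least $c\ell$ for $\mu\ge\Lambda_0h$. Hence $J<0$ in the tunneling regime whenever $y$ exceeds a fixed constant. For
bounded $y$ we have $\lambda/h^2=O(1/\ell)$, so Eqs.~(\ref{thB}) and (\ref{low3}) yield
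\[
\frac{\Omega_1}{\Omega_2}\,y\,(1-C/\ell)\le\frac{\Jint}{\Jeff}\le y\,(1+C/\ell).
\]
This proves (c). Under (S) the factor $\Omega_1/\Omega_2$ is absent, and all zeros of $J$ lie at $y=1+O(1/\ell)$.
Integrating $\Jint/\Jeff=y\,d\ln\Jeff/dy$ from $y=0$ gives Eq.~(\ref{thD}). That there is only one zero, and that it is
simple, is shown in Appendix \ref{appC}. The theorem is proved.

\subsection{Consequences}

In the harmonic approximation, $\int\psi_0^4=\sqrt{\omega_1\omega_2}\,[1+O(\sqrt h)]/2\pi h$. For a condensate with scattering
length $a$ and axial oscillator length $l_z$, the coupling constant is $g=\sqrt{8\pi}\,\hbar^2a/Ml_z$. Under (S), the
critical filling is therefore
\begin{equation}
n_*=\sqrt{\frac\pi2}\;\frac{l_z}{a}\,\sqrt{\frac{\Omega_1}{\Omega_2}}\;\frac{1+O(1/\ell)}{\ln(V_b/\hbar\Omega_1)} .
\label{nstar}
\end{equation}
At this filling $\Jeff/J_0\to e$, whatever the shape of the barriers and the number of sites.

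For the rubidium parameters of Ref.~\cite{cat}, $l_z\simeq0.82\,\mu$m and $a\simeq5.24$ nm, so that
$\sqrt{\pi/2}\,l_z/a\simeq196$. This is the scale on which the reversal was found there, between 125 and 250 atoms
per site. Since $\ell$ is not large for those barriers, the comparison concerns only the order of magnitude.

The critical filling decreases with the depth of the lattice. Fixed values of $g$ and $n$ correspond to a fixed
$\lambda/h^2$, and then Eq.~(\ref{thB}) shows that $J/\Jeff\to-\infty$ logarithmically, with or without (S). Any given
filling thus has a negative standard hopping rate in a sufficiently deep lattice.

For Thomas-Fermi fillings, with $c\le\mu\le\mu_1$, part (a) gives
\begin{equation}
\frac{|J|}{\Jint}=1-\frac{\Jeff}{\Jint},\qquad\frac{\Jeff}{\Jint}\asymp\frac{\hbar\Omega_1}{V_b}.
\end{equation}
Up to constant factors, the relative weights of $J$ and $\Jint$ no longer depend on the filling. This agrees with
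the saturation reported in Ref.~\cite{cat} for $N=10^5$.

The restriction to the tunneling regime is necessary. At fixed $h$, a dilated trial function shows that
$\Delta\le{\cal E}[\chi]=O(\sqrt\lambda)$ as $\lambda\to\infty$. Hence $\Jeff/n\to0$, and by Eq.~(\ref{hf}) $J$ must be
positive again at some higher fillings.

\section{Summary and concluding remarks}\label{s6}

We have proved that in a deep ring-shaped lattice the interaction-driven hopping rate is positive throughout the
tunneling regime, and that it exceeds the effective hopping rate at all fillings of that regime above a threshold.
The standard hopping rate is then negative. The mechanism is that the density at the barriers responds to a
shift of the chemical potential over the long time spent under the barrier. Under condition (S) the
reversal occurs exactly once, at the filling (\ref{nstar}), and the hopping rates follow the universal
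curves (\ref{thD}).

The results refer to the GP parameters (\ref{rates}), for an even number of sites and in the limit of a deep
trap. We have not determined the numerical constant in Eq.~(\ref{thA}) at Thomas-Fermi fillings, nor checked (S)
for a particular trap. When (S) fails, as a symmetry can force it to in a straight double well, part (c) still
locates the reversal within a factor $\Omega_2/\Omega_1$.

\appendix

\section{Response at high fillings}\label{appA}

We prove Eq.~(\ref{TF}). For any disk of radius $\rho$ about $x$,
\[
\lambda\psi(x)^2\ge\mu-\max_{\rm disk}V-6h^2/\rho^2 .
\]
To see this, take the largest multiple of the Dirichlet ground state of the disk that lies below $\psi$. Its
eigenvalue is less than $6/\rho^2$. Comparing Laplacians at a point of contact $z$ gives the inequality for $\psi(z)$,
and $\psi(x)\ge\psi(z)$ because the Dirichlet state is largest at the center. With $\rho=\kappa/\sqrt\mu$ we have
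$h^2/\rho^2=\kappa$, and $V$ varies by $O(\kappa)$ in disks centered in $\{V\le\mu\}$. Hence, for some $C_1\ge1$,
\begin{equation}
\lambda\psi^2\ge\mu-V-C_1\kappa
\label{A1}
\end{equation}
everywhere. Choose $\Lambda_0$ so that $3C_1\kappa\le\mu/4$. Integrating over $\{V\le\mu/2\}$ then gives $\lambda\gtrsim\mu^2$.

Define $\tilde D$ by $\lambda\psi^2=\kappa e^{-2\tilde D/h}$. It differs from $D$ by a constant, and
$-\frac h2\ln(\mu/\kappa)\le\tilde D\le D$. We claim that
\begin{equation}
\tilde D\lesssim h+(V-\mu)_+^{3/2}/\sqrt\mu\qquad\text{where }V\le\mu_2 .
\label{A2}
\end{equation}
If $V\le\mu-2C_1\kappa$, then $\tilde D\le0$ by Eq.~(\ref{A1}). From any other point $x$, descend along the gradient line
of $V$ to the level $\mu-3C_1\kappa$, and put $v=(V(x)-\mu)_++\kappa$. By (iii), $|\nabla V|\gtrsim\sqrt\mu$ on this line, so its
length is $O(v/\sqrt\mu)$. It is covered by a chain of $O(1+v^{3/2}/h\sqrt\mu)$ overlapping disks of radius
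$ch/\sqrt v$. On these disks $\min\{\psi,\sqrt{\kappa/\lambda}\}$ is a supersolution for $-h^2\nabla^2+Cv$, and on the lowest
disk it equals $\sqrt{\kappa/\lambda}$. The weak Harnack inequality (Theorem 8.18 of Ref.~\cite{gt}) loses a bounded factor
per disk, which proves (\ref{A2}).

Equations (\ref{A1}) and (\ref{A2}) give $\lambda\psi^2\gtrsim\kappa+|V-\mu|$ on $\{V\le\mu+\kappa\}$. Taking a small constant $t$ in
Eq.~(\ref{Lt}), we get
\[
L_+\gtrsim\lambda\psi^2+|V-\mu|+\kappa .
\]
This proves the first assertion. Together with Eq.~(\ref{mean}), it also proves the second, since
\[
\av\xi\lesssim\int\frac{\psi^2}{\lambda\psi^2+|V-\mu|}\le\frac{{\rm area}\{V\le2\mu\}}{\lambda}+\frac1\mu\lesssim\frac1\mu .
\]

For the third assertion, introduce
\[
P(z)=\kappa+\mu^{1/3}z_+^{2/3}+z_+,\qquad\theta(z)=\frac1h\int_0^z\frac{dz'}{P(z')} .
\]
The function $\theta$ is concave, and $-C/h\le\theta(\tilde D)\lesssim h^{-1}\ln(2+D/\mu)$. Where $\tilde D\ge C_2h$, with $C_2$ large,
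Eq.~(\ref{A2}) and $D\lesssim V+\mu$ imply $V-\mu\gtrsim P(\tilde D)$. There Eq.~(\ref{GD}) gives
$-\cG\theta(\tilde D)\gtrsim1$. Where $\tilde D\le C_2h$ we have $\lambda\psi^2\gtrsim\kappa\ge h$, and Eqs.~(\ref{GD}) and (\ref{A1})
give $-\cG\theta(\tilde D)\ge-C$. For a large constant $A$, the function $A[\theta(\tilde D)+A/h]$ is therefore a
supersolution of Eq.~(\ref{xi}). This completes the proof.

\section{Response at low fillings}\label{appB}

Here $\mu\le\Lambda h$, so that $s=D+h\asymp|x|^2+h$ in $\cC$.

{\it The drift.} Let $\gamma_j=b_j-\omega_jx_j$. Differentiating the equation for $b$ gives
$-\cG b_j=h\,\partial_j(V+\lambda\psi^2)$, and $-\cG x_j=2hb_j$. Therefore
\[
(-\cG+2h\omega_j)\gamma_j=h(\partial_jV-2\omega_j^2x_j)-2\lambda\psi^2b_j=O(h|x|^2+h^{3/2}).
\]
By Eq.~(\ref{GD}), $(-\cG+2h\omega_j)(D+\sqrt h)\gtrsim h|x|^2+h^{3/2}$. On $\Gamma$ we have $|\gamma_j|\lesssim D$, by
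Eq.~(\ref{basic}). Comparison in $\cC$ yields
\begin{equation}
b_j=\omega_jx_j+O(|x|^2+\sqrt h).
\label{B1}
\end{equation}

{\it Proof of Eq.~(\ref{wb}).} Put $r(s)=\sqrt{\min(s,1)}+\sqrt{h/s}$. For $|x|\le1$, Eq.~(\ref{B1}) shows that
\[
D=\tfrac12\sum_j\omega_jx_j^2+O(sr),\qquad|b|^2+V-\mu+\lambda\psi^2=2\sum_j\omega_j^2x_j^2+O(sr).
\]
For $|x|\ge1$ we have $r\asymp1$ and may use Eq.~(\ref{basic}). Thus Eq.~(\ref{GD}) gives, throughout $\cC$,
\begin{equation}
h(4\omega_1-Cr)\le-\cG\ln s\le h(4\omega_2+Cr).
\label{B2}
\end{equation}
The errors are absorbed by $Z(s)=\int_h^sr(s')\,ds'/s'$. This function is concave and satisfies
$0\le Z\lesssim\ln(2+s)$. Outside the core $V-\mu\gtrsim s$, so that
\begin{equation}
-\cG Z\gtrsim hr .
\label{B3}
\end{equation}
Now $-\cG w=1-2\lambda\psi^2\xi\le1$, and $|w|\lesssim1/h$ on $\partial B$. Comparison outside the core gives
\[
w\le\frac{\ln(s/h)}{4h\omega_1}+\frac Ch(1+Z).
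\]
With Eqs.~(\ref{low1}) and (\ref{low2}), this implies
\[
\lambda\psi^2\xi\lesssim e^{-2D/h}\,[1+\ln(s/h)]\lesssim\sqrt{h/s}
\]
everywhere. In particular $\lambda\psi^2\xi\lesssim1$ and
\begin{equation}
-\cG w\ge1-Cr .
\label{B4}
\end{equation}
A second comparison, based on Eqs.~(\ref{B2})--(\ref{B4}), gives the lower bound in Eq.~(\ref{wb}).

{\it Proof of Eq.~(\ref{soft}).} We may assume $\omega_1<\omega_2$. Let $q=(x_1^2-x_2^2)_++Ah$, and consider
$R\sqrt h\le|x|\le\rho_0$. Where $x_1^2>x_2^2$, Eq.~(\ref{B1}) gives
\[
-\cG\ln q\le4h\omega_1+\frac hq\left[C|x|^2\Big(|x|+\frac{\sqrt h}{|x|}+\frac hq\Big)-4(\omega_2-\omega_1)x_2^2\right].
\]
Choose $\rho_0$ small, and $A$ and $R$ large. Then the bracket is negative if $|x_2|\ge|x_1|/2$. If $|x_2|<|x_1|/2$,
we have $q\gtrsim|x|^2$, and the last term is at most $Chr$. For $x_1^2<x_2^2$ the function $q$ is constant, and its
convex kink at $|x_1|=|x_2|$ contributes a negative measure to $-\cG\ln q$. Hence
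$-\cG\ln q\le h(4\omega_1+Cr)$ in the weak sense.

Let $\zeta$ be a smooth cutoff, equal to $1$ for $|x|\le\rho_0/2$ and to $0$ for $|x|\ge\rho_0$, and put
$\Theta=\ell+\zeta\ln q$. Then $\Theta=O(1)$ on $\partial B$, $\Theta=\ell$ near $\Gamma$, and
\[
-\cG\Theta\le h(4\omega_1+Cr)+Ch\ell\,{\bf 1}_\cB,\qquad
\cB=\{\rho_0/2\le|x|\le\rho_0,\ |x_2|\ge\tfrac23|x_1|\}.
\]
Here we used $|\ln q|\lesssim\ell$ and $|\nabla\ln q|\lesssim1/h$ on $\cB$, and $q\asymp1$ in the rest of the annulus.
Let $p$ solve $-\cG p={\bf 1}_\cB$ outside the core, with $p=0$ on $\partial B$ and the Neumann condition on $\Gamma$.
Equations (\ref{B3}) and (\ref{B4}) give
\[
w\ge\frac{\Theta}{4h\omega_1}-\frac Ch(1+Z)-C\ell\,p .
\]
It remains to show that $\bar p$ is exponentially small.

By (S), for small $\rho_0$ the compact set $\cB$ is disjoint from ${\cal P}$. There is thus a $\delta>0$ such that
$d(0,x)+d(x,\Gamma)\ge d_*+\delta$ on $\cB$. Choose $\beta\in(0,1)$ with
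\[
(1-\beta)(2d_*+\delta)\ge2d_*+\delta/2,
\]
and enlarge $R$ so that $\beta V-\mu\ge h$ outside the core. The functions $\psi$ and $\chi$ solve linear
Schr\"odinger equations with potentials not smaller than $V$ and eigenvalues $O(h)$. Agmon's estimate and interior
regularity \cite{hs,dim} then give
\begin{equation}
\psi+|\nabla\chi|\le h^{-C}e^{-(1-\beta)d(0,x)/h}\quad\text{in }\cC .
\label{B5}
\end{equation}
The function $u=\psi p$ solves $L_-u=\psi{\bf 1}_\cB$. Put $\Phi=(1-\beta)[d_*+\delta-d(x,\Gamma)]_+$, so that
$|\nabla\Phi|^2\le(1-\beta)V$. Testing the equation with $e^{2\Phi/h}u$, we obtain
\[
\int_{\cC\setminus B}\Big(h^2|\nabla(e^{\Phi/h}u)|^2+h\,e^{2\Phi/h}u^2\Big)\le\int_\cB e^{2\Phi/h}u\psi .
\]
On $\cB$ we have $\Phi\le(1-\beta)d(0,x)$, and hence $e^{\Phi/h}\psi\le h^{-C}$. The $H^1$ norm of $e^{\Phi/h}u$, and with it the
norm of its trace on $\Gamma$, is therefore at most $h^{-C}$. Using Eq.~(\ref{B5}) for $\sigma$, we find
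\begin{equation}
F\bar p=\int_\Gamma u\sigma\le h^{-C}e^{-(2d_*+\delta/2)/h}.
\label{B6}
\end{equation}

Finally we bound $F$ from below. The functions $D$ are locally Lipschitz, uniformly in $h$ and $n$, with
$D(0)=O(h)$, and they satisfy $|\nabla D|^2=V+h\nabla^2D+O(h)$. Integrate against a nonnegative test function and let
$h\to0$. By weak lower semicontinuity, every locally uniform limit obeys $|\nabla D|^2\le V$ almost everywhere.
Consequently $D\le d(0,\cdot)+o(1)$ on bounded sets, uniformly in $n$. In Eq.~(\ref{Dlow}), take for ${\cal O}$ a thin
tube that contains the origin and reaches $\Gamma$, and on which $d(0,\cdot)<d_*+\delta/16$. This gives
$F\ge e^{-(2d_*+\delta/4)/h}$ for small $h$. Together with Eq.~(\ref{B6}), it yields $\bar p\le e^{-c/h}$ and proves
Eq.~(\ref{soft}).

\section{Uniqueness of the zero of the standard hopping rate}\label{appC}

We show that $\Delta/\Delta_0$ extends to a bounded analytic function on each complex disk $|y|\le Y$, with a bound
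independent of $h$. On this disk $\alpha\equiv|\lambda|/h^2\lesssim1/\ell$. Let
\[
\|u\|_*^2=\int\big[h^2|\nabla u|^2+(V+h)|u|^2\big].
\]
By Eq.~(\ref{gap}) and the min-max principle, the linear Neumann and Dirichlet ground states both have gaps of
order $h$. After rescaling lengths by $\sqrt h$, the contraction mapping theorem continues $\psi$, $\chi$ and their chemical
potentials analytically in $\lambda$, with $(\psi,\psi)=(\chi,\chi)=1$ and
\[
\|\psi-\psi_0\|_*+\|\chi-\chi_0\|_*\lesssim\alpha\sqrt h,\qquad|\psi|+|\chi|\lesssim h^{-1/2},\qquad|\mu-\mu_0|\lesssim\alpha h .
\]
The identities in Eqs.~(\ref{split}) and (\ref{weak}) remain valid, and $|\Delta|\lesssim\|\phi\|_*^2$.

Kato's inequality gives $(H-\mu_0-C\alpha h)|\psi|\le0$. By Eq.~(\ref{GD}) at $\lambda=0$, the function
$\psi_0(s_0/h)^{C'\alpha}$ is a supersolution outside the core when $C'$ is large. Comparison and the interior gradient
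estimate yield
\[
|\psi|+\frac{h|\nabla\psi|}{\sqrt{V+h}}\lesssim\psi_0\,(s_0/h)^{C'\alpha}.
\]
The last factor is bounded on every fixed disk in the plane, because $\alpha\ell\lesssim1$. Put
$\eta=(\psi/\psi_0)\phi_0$, which coincides with $\phi$ on $\Gamma$. Equations (\ref{split}) and (\ref{phi}) at $\lambda=0$
give $\|\phi_0\|_*^2\lesssim\Delta_0$. The contribution from outside a large fixed disk is negligible, by Eq.~(\ref{B5}) and
$\Delta_0\ge e^{-C/h}$. Hence $\|\eta\|_*^2\lesssim\Delta_0$.

Let $l_0$ be the form of $H-\mu_0$, and insert $u=(\phi-\eta)^*$ in Eq.~(\ref{weak}). The boundary term vanishes. Since
$\|\phi\|_*=o(\sqrt h)$, we have
\[
|\delta\mu|\le|\Delta|+|\Dint|\lesssim\|\phi\|_*^2+\alpha h\|\phi\|=o(\sqrt h)\,\|\phi\|_* .
\]
All the other terms that depend on $\lambda$ are multiplications by functions of size $O(\alpha h)$. Therefore
\[
l_0(u,\phi)=o(1)\,\|u\|_*\|\phi\|_* .
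\]
Moreover $(\psi_0,\phi)=(\psi_0-\psi,\phi)+(\phi,\phi)/2=o(1)\|\phi\|$, so the gap gives $l_0(\phi^*,\phi)\gtrsim\|\phi\|_*^2$. These two
relations imply $\|\phi\|_*\lesssim\|\eta\|_*$, and thus $|\Delta|\lesssim\Delta_0$.

Under (S), $\Delta/\Delta_0\to e^y$ for real $y\ge0$, by Eq.~(\ref{thD}). Vitali's theorem extends the convergence to compact
sets of complex $y$. By Eq.~(\ref{hf}), $J/J_0=(1-y\partial_y)\Delta/\Delta_0$ then converges to $(1-y)e^y$ on such sets.
Hurwitz's theorem shows that for small $h$ the function $J$ has exactly one zero in $|y|\le2$, and that it is simple.
As all zeros in the tunneling regime lie at $y=1+O(1/\ell)$, part (d) follows.

\end{document}
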